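\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\LC}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\inter}{\operatorname{int}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Covering log-concave functions by their smaller homothets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the functional Hadwiger conjecture of Artstein-Avidan and Slomka and determine its extremal functions. More generally, we show that the covering number of an integrable geometric log-concave function on $\R^n$ by its homothet of ratio $\lambda\le 1$ is at most $(1+1/\lambda)^n$. As the ratio increases to $\lambda$, the covering numbers tend to this bound if and only if $1/\lambda$ is an integer and the function is the indicator of a parallelotope. No symmetry is assumed. We also show that the total volume which guarantees that a family of smaller homothets can cover a convex body has exponential order exactly $2^n$.
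\end{abstract}

\maketitle

\section{Introduction}

One of the best known questions in discrete geometry, due to Hadwiger \cite{Had}, is whether every convex body in $\R^n$ can be covered by $2^n$ smaller homothets of itself. The case $n=3$ was recently settled in \cite{AHZ}, and the question is open for $n\ge4$. More is known if the homothets may carry weights. Nasz\'odi \cite{Nas09} showed that total weight $2^n$ suffices for centrally symmetric bodies, Artstein-Avidan and Slomka \cite{AS15} found the symmetric extremal bodies, and Gorodzha \cite{Gor} has now removed the symmetry assumption from both results.

Artstein-Avidan and Slomka \cite{AS21} extended covering numbers from sets to functions. The covering number $N(f,g)$ is the least mass of a measure $\mu$ with $\mu*g\ge f$, and the homothets of a log-concave function $f$ with $f(0)=\max f=1$ are the functions $f_\lambda(x)=f(x/\lambda)^\lambda$. The functional form of Hadwiger's conjecture asserts that
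\begin{equation}\label{eq:conj}
\lim_{\lambda\uparrow1}N(f,f_\lambda)\le 2^n .
\end{equation}
They proved \eqref{eq:conj} for even $f$ and obtained a weaker bound in general. Gorodzha's theorem gives \eqref{eq:conj} when $f$ is an indicator function. In this paper we prove it for all integrable $f$. Our results concern weighted coverings and volume conditions, and they do not decide Hadwiger's original question.

In Section \ref{sec:dual} we recall the duality between covering and separation, and we construct a separated measure that records the limit in \eqref{eq:conj}.

In Section \ref{sec:vol} we show that the volume bounds of \cite{AS21} remain true when the reflection that occurs in them is omitted. The proof builds on the idea of \cite{Gor}, that an overlap energy does not change when the covering body is reflected. For functions the energy has to be weighted, and a second use of the Cauchy--Schwarz inequality is needed. The inequality \eqref{eq:conj} follows.

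Section \ref{sec:ext} contains the main result, Theorem \ref{thm:main}, which identifies the cases of equality for every ratio $\lambda\le1$. The argument used for bodies in \cite{Gor} does not carry over to functions, see Example \ref{ex:exp}. We use instead a measure on quadruples of points that has four equal marginals. For $\lambda<1$ the characterization appears to be new even for convex bodies. The last section treats coverings of a convex body by homothets of unequal sizes.

\section{Covering measures and separated measures}\label{sec:dual}

We write $|A|$ for the volume of a set $A\subseteq\R^n$, $\one_A$ for its indicator function, and $\|x\|$ for the Euclidean norm. All measures are nonnegative Borel measures, and integrals with no measure indicated are Lebesgue integrals over $\R^n$.

Let $\LC$ denote the class of upper semicontinuous log-concave functions $f\colon\R^n\to[0,1]$ with $f(0)=1$ and $0<\int f<\infty$. If $f\in\LC$, then $K=\{f>0\}$ is a convex set with nonempty interior, $f$ is continuous on $\inter K$, and
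\begin{equation}\label{eq:decay}
f(x)\le Ae^{-a\|x\|}
\end{equation}
for some $A,a>0$, see \cite[Lemma 2.2.1]{BGVV}. For $\lambda>0$ the function $f_\lambda(x):=f(x/\lambda)^\lambda$ also belongs to $\LC$. Log-concavity gives
\begin{equation}\label{eq:sum}
f_s(x)f_t(y)\le f_{s+t}(x+y)\quad\text{for all }x,y\in\R^n\text{ and }s,t>0.
\end{equation}
Taking $y=0$ we see that $f_t$ increases with $t$. Moreover, $f_t\to f_\lambda$ off the null set $\lambda\,\partial K$ as $t\uparrow\lambda$.

A measure $\mu$ \emph{covers $f$ by $g$} if $\int g(x-v)\,d\mu(v)\ge f(x)$ for all $x$, and $N(f,g)$ is the infimum of the masses of such measures. Since $N(f,f_t)$ decreases with $t$, we may define
\[
H_\lambda(f):=\lim_{t\uparrow\lambda}N(f,f_t)\qquad(0<\lambda\le1).
\]
We call a measure $\rho$ \emph{$g$-separated} if
\begin{equation}\label{eq:sep}
\int g(x+v)\,d\rho(x)\le1
\end{equation}
for all $v\in\R^n$.

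The next lemma is a version of the duality theorems in \cite{AS21}. As we need finitely supported measures, we give the short argument.

\begin{lemma}\label{lem:dual}
If $f,g\in\LC$, then $N(f,g)$ is the supremum of $\int f\,d\rho$ over all finitely supported $g$-separated measures $\rho$.
\end{lemma}
\begin{proof}
Let $m$ be the supremum. If $\mu$ covers $f$ by $g$ and $\rho$ is $g$-separated, then
\[
\int f\,d\rho\le\iint g(x-v)\,d\rho(x)\,d\mu(v)\le\mu(\R^n),
\]
so $m\le N(f,g)$.

Now let $m<m'<\infty$ and let $S\subset\R^n$ be finite and nonempty. Let $D\subset\R^S$ be the convex hull of the vectors $(g(x-v))_{x\in S}$, where $v\in\R^n$. We claim that $m'D$ meets $f|_S+\R^S_{\ge0}$. If not, a hyperplane separates these convex sets, and so there is a nonzero measure $\rho$ on $S$ with $m's\le\int f\,d\rho$, where $s:=\sup_v\int g(x-v)\,d\rho(x)$. As $g(0)=1$ we have $s>0$. Then $\rho/s$ is $g$-separated and $\int f\,d(\rho/s)\ge m'$, which is impossible.

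Thus, for every finite $S$ some measure $\mu$ of mass $m'$ satisfies $\mu*g\ge f$ on $S$. The measures of mass at most $m'$ form a weak$^*$ compact subset of $C_0(\R^n)^*$. Each condition $(\mu*g)(x)\ge f(x)$ defines a closed subset, because $g$ is upper semicontinuous and vanishes at infinity. Hence one measure satisfies all of these conditions, and $N(f,g)\le m'$.
\end{proof}

\begin{lemma}\label{lem:limit}
Let $f\in\LC$ and $0<\lambda\le1$. There exists a locally finite measure $\rho$, concentrated on $\{f>0\}$, such that \eqref{eq:sep} holds with $g=f_\lambda$ for almost all $v$, and
\[
H_\lambda(f)\le\int f\,d\rho\le\int(1+\|x\|)f(x)\,d\rho(x)<\infty .
\]
\end{lemma}
\begin{proof}
Choose $t_j\uparrow\lambda$ with $\lambda/2\le t_j<\lambda$. By Lemma \ref{lem:dual} there are $f_{t_j}$-separated measures $\rho_j$ with $\liminf_j\int f\,d\rho_j\ge H_\lambda(f)$. There is an open ball $U$ on which $f_{\lambda/2}\ge c>0$, and hence $\rho_j(U+v)\le1/c$ for all $j$ and $v$. After passing to a subsequence, $\rho_j$ converges vaguely to a measure $\rho$ that obeys the same bound.

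By \eqref{eq:decay}, the function $(1+\|x\|)f(x)$ is $\rho$-integrable, and the integrals of $f$ with respect to $\rho_j$ outside a large ball are uniformly small. Since $f$ is upper semicontinuous, we get $\int f\,d\rho\ge\limsup_j\int f\,d\rho_j\ge H_\lambda(f)$.

Let $\psi\ge0$ be continuous with compact support. For $i\le j$ we have
\[
\int\Big(\int\psi(v)f_{t_i}(x+v)\,dv\Big)d\rho_j(x)\le\int\psi .
\]
The inner integral is a nonnegative continuous function of $x$, so the inequality also holds for $\rho$. By monotone convergence we may then replace $f_{t_i}$ by $f_\lambda$. As $\psi$ is arbitrary, \eqref{eq:sep} holds for almost all $v$. Finally, restrict $\rho$ to $\{f>0\}$.
\end{proof}

\section{Volume bounds without reflection}\label{sec:vol}

Write $g_-(x):=g(-x)$ and $(f\star k)(z):=\sup_x f(x)k(z-x)$. It is shown in \cite{AS21} that
\begin{equation}\label{eq:old}
N(f,g)\le\frac{\int f\star g_-^{p-1}}{\int g^p}\qquad(p>1).
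\end{equation}
For $f=g=\one_K$ the right-hand side is $|K-K|/|K|$, which equals $\binom{2n}{n}$ when $K$ is a simplex. So \eqref{eq:old} cannot give \eqref{eq:conj} in general.

The following proposition allows us to replace $g_-$ by $g$. The case $f=\one_A$, $g=k=\one_T$ is the dual form of \cite[Proposition 1]{Gor}.

\begin{proposition}\label{prop:key}
Let $f,g,k,\chi\colon\R^n\to[0,\infty)$ be Borel functions with
\begin{equation}\label{eq:major}
f(x)k(y)\le\chi(x+y)\quad\text{for all }x,y\in\R^n,
\end{equation}
and suppose that $w:=\int gk$ is positive and finite. If $\rho$ is a locally finite measure that satisfies \eqref{eq:sep} for almost all $v$, and $m:=\int f\,d\rho$ is finite, then $mw\le\int\chi$.
\end{proposition}
\begin{proof}
Put $d\sigma:=\sqrt f\,d\rho$ and $h:=g\sqrt k$, and define
\[
F(z):=\int h(z-x)\,d\sigma(x),\qquad G(v):=\int h(v+x)\,d\sigma(x).
\]
The function $C(u):=\int h(y)h(y+u)\,dy$ is even, so Tonelli's theorem gives
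\begin{equation}\label{eq:energy}
\int F^2=\iint C(x-x')\,d\sigma(x)\,d\sigma(x')=\int G^2 .
\end{equation}

We first bound this quantity from above. Note that $G(v)$ is the integral of $\sqrt{f(x)k(x+v)}$ with respect to $g(x+v)\,d\rho(x)$. For almost all $v$ this measure has mass at most $1$, and hence
\[
G(v)^2\le T(v):=\int f(x)k(x+v)g(x+v)\,d\rho(x).
\]
Since $\int T=mw$, we obtain
\begin{equation}\label{eq:upper}
\int G^2\le mw.
\end{equation}

On the other hand, by \eqref{eq:major},
\begin{equation}\label{eq:lower}
mw=\iint\sqrt{f(x)k(y)}\,h(y)\,d\sigma(x)\,dy\le\iint\sqrt{\chi(x+y)}\,h(y)\,d\sigma(x)\,dy=\int F\sqrt\chi .
\end{equation}
The Cauchy--Schwarz inequality, \eqref{eq:energy} and \eqref{eq:upper} now give $(mw)^2\le mw\int\chi$.
\end{proof}

Together with Lemma \ref{lem:dual}, this proves the following bound.

\begin{theorem}\label{thm:vol}
If $f,g\in\LC$, and $k,\chi$ are nonnegative Borel functions that satisfy \eqref{eq:major} and $0<\int gk<\infty$, then $N(f,g)\le\int\chi\big/\int gk$. In particular,
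\[
N(f,g)\le\frac{\int f\star g^{p-1}}{\int g^p}\qquad(p>1).
\]
\end{theorem}

\begin{corollary}\label{cor:hom}
If $f\in\LC$ and $0<\lambda\le1$, then
\[
N(f,f_\lambda)\le\Big(1+\frac1\lambda\Big)^n\,\frac{\int f^{1+\lambda}}{\int f^{2\lambda}}\le\Big(1+\frac1\lambda\Big)^n .
\]
In particular, \eqref{eq:conj} holds.
\end{corollary}
\begin{proof}
By \eqref{eq:sum} we can take $g=k=f_\lambda$ and $\chi=f_{1+\lambda}$. Then $\int\chi=(1+\lambda)^n\int f^{1+\lambda}$ and $\int gk=\lambda^n\int f^{2\lambda}$. The second inequality holds because $f\le1$ and $1+\lambda\ge2\lambda$.
\end{proof}

\begin{remark}
Taking $k(y)=f(y+b)$ and $\chi(z)=f_2(z+b)$, and optimizing over $b$, we find that
\[
N(f,g)\le2^n\,\frac{\int f^2}{\|f*g_-\|_\infty}\quad\text{for all }f,g\in\LC .
\]
This estimate is displayed without a parity assumption in the introduction of the arXiv version of \cite{AS21}. That paper claims \eqref{eq:conj} only for even functions, however, and the usual volume argument yields $f*g$ in the denominator in place of $f*g_-$. For indicator functions the displayed estimate already contains the inequality first proved in \cite{Gor}.
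\end{remark}

\begin{remark}
When $h=g\sqrt k$ is square integrable and $\int\chi<\infty$, a covering measure as in Theorem \ref{thm:vol} can be written down. Since $C$ is even, the assignment $h(\cdot-x)\mapsto h(\cdot+x)$ extends to a linear isometry $R$ of the closed span of the translates of $h$ in $L^2(\R^n)$. Let $P$ be the orthogonal projection onto this span, and put $\Psi:=RP\sqrt\chi$. Then
\[
w\sqrt{f(x)}\le\ip{\sqrt\chi}{h(\cdot-x)}=\ip{\Psi}{h(\cdot+x)}\le\Big(w\int g(x+v)\Psi(v)^2\,dv\Big)^{1/2}
\]
for every $x$. So the measure with density $\Psi(-v)^2/w$ covers $f$ by $g$, and its mass is at most $\int\chi/w$.
\end{remark}

\section{The extremal functions}\label{sec:ext}

For a convex body and $\lambda=1$, the extremal case is identified in \cite{Gor} from equality in the Cauchy--Schwarz inequality for $F$ alone. For functions this equality does not suffice.

\begin{example}\label{ex:exp}
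Let $f(x)=e^{-x}$ for $x\ge0$ and $f(x)=0$ for $x<0$. Take $g=k=f$ and $\chi=f_2=f$, and let $\rho$ be the sum of $\delta_0$ and Lebesgue measure on $[0,\infty)$. Then $\int f\,d\rho=2$, equality holds in \eqref{eq:lower}, and for $z\ge0$,
\[
F(z)=e^{-3z/2}+\int_0^z e^{-x/2}e^{-3(z-x)/2}\,dx=e^{-z/2}=\sqrt{\chi(z)} .
\]
Nevertheless $f_t=f$ for all $t$, so $H_1(f)=1$. Here $\rho$ is not $f$-separated.
\end{example}

We therefore use the equalities for $F$ and for $G$ together.

\begin{proposition}\label{prop:tile}
Let $f\in\LC$ and $0<\lambda\le1$. If $H_\lambda(f)\ge(1+1/\lambda)^n$, then $f=\one_K$ for a convex body $K$, and $(1+\lambda)K$ is the union of finitely many translates of $\lambda K$ with disjoint interiors.
\end{proposition}
\begin{proof}
Let $\rho$ be given by Lemma \ref{lem:limit}, and put $K:=\{f>0\}$. We use the notation of Proposition \ref{prop:key} with $g=k=f_\lambda$ and $\chi=f_{1+\lambda}$. So $h=g^{3/2}$, and $h$ is positive precisely on $\lambda K$. As in Corollary \ref{cor:hom},
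\[
(1+1/\lambda)^n\le m\le\frac1w\int\chi\le(1+1/\lambda)^n .
\]
Hence $mw=\int\chi$, and all inequalities in the proof of Proposition \ref{prop:key} are equalities:
\[
\int F^2=\int G^2=\int T=\int F\sqrt\chi=\int\chi .
\]
It follows that $\int(F-\sqrt\chi)^2=0$, so that
\begin{equation}\label{eq:F}
F=\sqrt\chi\quad\text{almost everywhere.}
\end{equation}
Equality in \eqref{eq:lower} shows that $\chi(x+y)=f(x)g(y)$ for almost all $(x,y)\in K\times\lambda K$ with respect to $d\rho(x)\,dy$. Furthermore, \eqref{eq:sep} gives
\[
\int\Big(\sqrt{f(x)g(x+v)}-G(v)\Big)^2g(x+v)\,d\rho(x)\le T(v)-G(v)^2
\]
for almost all $v$, and the right-hand side has integral $0$. Substituting $y=x+v$, we conclude that
\begin{equation}\label{eq:both}
F(x+y)=\sqrt{f(x)g(y)}=G(y-x)
\end{equation}
for $d\rho(x)\,dy$-almost all $(x,y)\in K\times\lambda K$.

Consider the quadruples $(x,y,x',y')$ with $x+y=x'+y'$. We parametrize them by $(x,x',y)$ and give them the measure
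\[
dM:=h(y)h(y')\,d\sigma(x)\,d\sigma(x')\,dy,\qquad y'=y+x-x'.
\]
Integrating out $x'$ shows that the marginal of $M$ on the pair $(x,y)$ is $h(y)F(x+y)\,d\sigma(x)\,dy$. Integrating out $x$ shows that its marginal on $(x',y)$ is $h(y)G(y-x')\,d\sigma(x')\,dy$. By \eqref{eq:both}, each of these is the measure
\[
d\pi(x,y):=f(x)g(y)^2\,d\rho(x)\,dy .
\]
For fixed $x$ and $x'$ the map $y\mapsto y'$ is a translation, so $M$ is invariant under the exchange of $(x,y)$ with $(x',y')$. Hence the marginals on $(x',y')$ and $(x,y')$ are also equal to $\pi$.

The inner product is $\pi$-integrable by Lemma \ref{lem:limit} and \eqref{eq:decay}. Since $y'-y=x-x'$, we have
\[
\|x-x'\|^2=\ip{x}{y'}-\ip{x}{y}-\ip{x'}{y'}+\ip{x'}{y}.
\]
The four inner products have the same integral with respect to $M$, and therefore
\begin{equation}\label{eq:diag}
\iint\|x-x'\|^2\,C(x-x')\,d\sigma(x)\,d\sigma(x')=\int\|x-x'\|^2\,dM=0 .
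\end{equation}

As $h\in L^2(\R^n)$, the function $C$ is continuous, and $C(0)>0$. By \eqref{eq:diag}, $C(x-x')=0$ for any two distinct points $x,x'$ of the support $V$ of $\sigma$. So $V$ is discrete, each of its points is an atom of $\sigma$, and the sets $x+\lambda K$ with $x\in V$ meet pairwise in null sets.

Fix $x\in V$. For almost all $y\in\lambda K$ we now have $F(x+y)=\rho(\{x\})\sqrt{f(x)}\,g(y)^{3/2}$. Comparing this with \eqref{eq:both} gives $g(y)=1/\rho(\{x\})$. Thus $f$ is constant on $\inter K$. If $p\in\inter K$ and $0<s<1$, then $sp\in\inter K$ and $f(sp)\ge f(p)^s$, so the constant is $1$. By upper semicontinuity $f=1$ on $\cl K$. Hence $K$ is closed and $f=\one_K$, and $K$ is bounded because its volume is finite.

Finally, $\rho(\{x\})=1$ for all $x\in V$, and \eqref{eq:F} becomes
\[
\sum_{x\in V}\one_{x+\lambda K}=\one_{(1+\lambda)K}\quad\text{almost everywhere.}
\]
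So $V$ is finite, and the translates $x+\lambda K$ tile $(1+\lambda)K$.
\end{proof}

The next lemma goes back to Groemer \cite{Gro}. We prove it here for the reader's convenience.

\begin{lemma}\label{lem:groemer}
Let $L$ be a convex body and $s>1$. If $sL$ is the union of finitely many translates $v+L$, $v\in V$, with disjoint interiors, then $s$ is an integer and $L$ is a parallelotope.
\end{lemma}
\begin{proof}
We have $\conv V+L=sL$, so $\conv V=(s-1)L$ and $L$ is a polytope. Consider any edge of $L$. After a translation we may assume that it is $[0,e]$.

Suppose that $v\in V$, $y\in L$, and $v+y$ lies on the edge $[0,se]$ of $sL$. As $v\in(s-1)L$ and $[0,e]$ is a face of $L$, we get $y\in[0,e]$ and $v=\tau e$ with $0\le\tau\le s-1$. Two distinct values of $\tau$ differ by at least $1$, since otherwise the interiors of the two tiles would meet. The intervals $[\tau,\tau+1]$ cover $[0,s]$. Hence $s$ is an integer, and the tiles that contain the point $e$ are exactly $L$ and $e+L$.

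Let $Z$ and $Z'$ be the tangent cones of $L$ at $0$ and at $e$, both with apex at the origin. The tangent cone of $sL$ at $e$ is $Z+\R e$. So $Z+\R e=Z\cup Z'$, where $Z$ and $Z'$ have disjoint interiors. Separating them by a linear functional $\varphi$, we obtain
\[
Z=(Z+\R e)\cap\{\varphi\ge0\},\qquad Z'=(Z+\R e)\cap\{\varphi\le0\}.
\]
Here $\varphi(e)\ne0$, because $Z$ contains no line. Thus, at each endpoint of the edge exactly one facet of $L$ fails to contain the edge, and these two facets are parallel.

It follows that the facets at adjacent vertices have the same directions. As the graph of $L$ is connected, all facets of $L$ are parallel to the facets at one vertex. Choose $n$ linearly independent edges at that vertex. Every facet at the vertex fails to contain at least one of them, and each of them is missed by only one such facet. So there are only $n$ facet directions, and $L$ is a parallelotope.
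\end{proof}

We can now prove our main theorem.

\begin{theorem}\label{thm:main}
If $f\in\LC$ and $0<\lambda\le1$, then $H_\lambda(f)\le(1+1/\lambda)^n$. Moreover, the following statements are equivalent:
\begin{enumerate}
\item $H_\lambda(f)=(1+1/\lambda)^n$.
\item $f=\one_K$ for a convex body $K$ such that translates of $\lambda K$ tile $(1+\lambda)K$.
\item $1/\lambda$ is an integer and $f$ is the indicator function of a parallelotope.
\end{enumerate}
In particular, $\lim_{t\uparrow1}N(f,f_t)\le2^n$, with equality only for indicator functions of parallelotopes.
\end{theorem}
\begin{proof}
The inequality follows from Corollary \ref{cor:hom} on letting the ratio increase to $\lambda$. Proposition \ref{prop:tile} shows that (1) implies (2). Lemma \ref{lem:groemer}, with $L=\lambda K$ and $s=1+1/\lambda$, shows that (2) implies (3).

Suppose that (3) holds, and put $q:=1/\lambda$. After a linear change of variables, $f$ is the indicator function of a cube $a+[0,1]^n$. For $t<\lambda$, no translate of $[0,t]^n$ contains two points of $a+\{0,1/q,\dots,1\}^n$. Counting measure on this grid is therefore $f_t$-separated, and $N(f,f_t)\ge(q+1)^n$ by Lemma \ref{lem:dual}. This gives (1).
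\end{proof}

\section{Applications to coverings by unequal homothets}

Let $\Phi(n)$ be the least number with the following property. If $K\subset\R^n$ is a convex body and $\lambda_i\in(0,1)$ satisfy $\sum_i\lambda_i^n>\Phi(n)$, then $K$ can be covered by translates of the sets $\lambda_iK$. The problem of estimating $\Phi(n)$ goes back to L. Fejes T\'oth, see \cite[\S3.2]{BMP}, and the cube shows that $\Phi(n)\ge2^n-1$.

Januszewski \cite{Jan} proved that $\Phi(n)\le(n+1)^n-1$, and Nasz\'odi \cite{Nas10} that $\Phi(n)\le6^n$. Livshyts and Tikhomirov \cite{LT} obtained a bound of order $n\log n\,|K-K|/|K|$, which gives $\Phi(n)\le(4+o(1))^n$. Below we show that the correct base is $2$. We need only the case of Proposition \ref{prop:key} that is due to Gorodzha \cite{Gor}, who treats homothets of equal size by a greedy argument. The separate treatment of large and small homothets follows \cite{Nas10,LT}.

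In this section $n\ge2$, $B$ is the Euclidean unit ball, and $Q:=[-\frac12,\frac12]^n$.

\begin{lemma}\label{lem:greedy}
Let $K\supseteq B$ be a convex body, and let $A$ be a convex body contained in a ball of radius $R$. If $\lambda_1,\dots,\lambda_l\ge r>0$ and
\[
\sum_{i=1}^l\frac{|\lambda_iK|}{|A+\lambda_iK|}>4n\log\Big(1+\frac{2nR}{r}\Big),
\]
then $A$ can be covered by translates of $\lambda_1K,\dots,\lambda_lK$.
\end{lemma}
\begin{proof}
There is a set $\Lambda\subset A$ with $A\subseteq\Lambda+(r/n)B$ and $\#\Lambda\le(1+2nR/r)^n$. Put $T_i:=(1-1/n)\lambda_iK$. As $T_i+(r/n)B\subseteq\lambda_iK$, it suffices to cover $\Lambda$ by translates of the $T_i$.

Let $S\subseteq\Lambda$ be nonempty, and let $q$ be the largest number of points of $S$ in a translate of $T_i$. Counting measure on $S$, divided by $q$, is $\one_{T_i}$-separated. Proposition \ref{prop:key} with $f=\one_A$, $g=k=\one_{T_i}$ and $\chi=\one_{A+T_i}$ gives
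\[
\frac{q}{\#S}\ge\frac{|T_i|}{|A+T_i|}\ge\frac{|\lambda_iK|}{4|A+\lambda_iK|}=:p_i .
\]
Place $T_1,\dots,T_l$ in turn, each time covering as many of the remaining points as possible. At the end at most $\#\Lambda\exp(-\sum_ip_i)<1$ points remain.
\end{proof}

\begin{theorem}\label{thm:ft}
Let $K\subset\R^n$ be a convex body. If the numbers $\lambda_i\in(0,1)$ satisfy
\[
\sum_i\Big(\frac{\lambda_i}{1+\lambda_i}\Big)^n>250\,n\log n,
\]
then $K$ can be covered by translates of the sets $\lambda_iK$. Consequently,
\[
2^n-1\le\Phi(n)\le250\cdot2^n\,n\log n .
\]
\end{theorem}
\begin{proof}
We may assume that the family is finite and, by John's theorem, that $B\subseteq K\subseteq nB$. Put $\ell:=n\log n$ and $s_j:=2n^22^{-j}$, and let $j_0$ be the least integer with $s_{j_0}\le n^{-2}$. Call $\lambda_i$ \emph{large} if $\lambda_i>2^{-j_0}$, and \emph{small} otherwise.

Large ratios exceed $n^{-4}/4$, and $1+8n^6\le n^{10}$. So, if the large ratios contribute more than $40\ell$ to the sum, Lemma \ref{lem:greedy} with $A=K$ and $R=n$ completes the proof. We may therefore assume that the small homothets have total volume greater than $210\ell|K|$.

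For $j\ge j_0$, consider the homothets with $2^{-j-1}<\lambda_i\le2^{-j}$. Each lies in $(s_j/n)Q$, so that $|\lambda_iK|\le s_j^n$ and $|s_jQ+\lambda_iK|\le es_j^n$. Apply Lemma \ref{lem:greedy} with $A=s_jQ$, $R=s_j\sqrt n/2$ and $r=2^{-j-1}$. Since $1+4n^{7/2}\le n^6$ and $24e<66$, any group of these homothets with total volume at least $66\ell s_j^n$ can cover a cube of side $s_j$.

Divide the homothets of class $j$ into groups of total volume between $66\ell s_j^n$ and $67\ell s_j^n$, leaving a remainder of total volume less than $66\ell s_j^n$. As $(2/\sqrt n)Q\subseteq K$, we have $s_{j_0}^n\le|K|/32$. So the remainders of all classes have total volume less than $3\ell|K|$. The groups thus provide cubes, with sides among the numbers $s_j$, whose total volume exceeds $(207/67)|K|>3|K|$.

The cells of the grid of mesh $s_{j_0}$ that meet $K$ lie in $(1+1/n)K$, so their union $W$ has volume at most $e|K|$. Place the cubes in order of nonincreasing side. At each step the uncovered part of $W$ is a union of cells of the current mesh, and we put the next cube on one of these cells. Since the total volume of the cubes exceeds $|W|$, this process covers $W$, and hence $K$.

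The upper bound for $\Phi(n)$ follows because $\lambda/(1+\lambda)\ge\lambda/2$ for $\lambda\le1$.
\end{proof}

\end{document}
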